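\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\dotz}{{\cdot 0}}
\newcommand{\dotinf}{{\cdot\infty}}
\newcommand{\vep}{\varepsilon}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\Lts}{L_{26}}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Involutions in the affine Conway group via the Golay code]
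{Involutions in the affine Conway group\\ via the Golay code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada showed, with the aid of a computer, that the involutions among the affine isometries of the Leech lattice fall into nine conjugacy classes. We give a short proof by hand. It replaces his computations by the self-duality of the Golay code, the action of $\GL_4(\FF_2)$ on a vector and a linear form, and two explicit isometries.

We also recover by hand his table of invariants of the nine classes, and we derive his theorem on tessellations for $\mathrm{I}_{1,9}$ and $\mathrm{II}_{1,9}$ from the covering radius of $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Let $\Lambda$ be the Leech lattice, and let $\dotz:=\OG(\Lambda)$ act on it from the right. The \emph{affine Conway group} $\dotinf=\dotz\ltimes\Lambda$ consists of the maps
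\[
(g,\tau)\colon\ \lambda\mapsto\lambda^g+\tau\qquad(g\in\dotz,\ \tau\in\Lambda).
\]
The purpose of this paper is to give an elementary proof of the following theorem of Shimada~\cite[Theorem 1.1]{Sh}.

\begin{theorem}\label{thm:main1}
The involutions of $\dotinf$ form exactly $9=1+1+3+4$ conjugacy classes.
\end{theorem}

The summands count the classes that lie over Conway's four classes $[\vep_8]$, $[\vep_{12}]$, $[\vep_{16}]$, $[\vep_{24}]$ of involutions of $\dotz$. Here $\vep_n$ has the eigenvalue $-1$ with multiplicity $n$.

We need some notation for the refined form of this result. If $g$ is an involution of a lattice $M$, we put $M(g,\pm):=\set{x\in M}{x^g=\pm x}$. We write $M(m)$ for $M$ with its form multiplied by $m$. A lattice of signature $(1,s)$ with $s\ge1$ is called \emph{hyperbolic}. The group $\dotinf$ acts on the hyperbolic lattice $\Lts:=U\oplus\Lambda(-1)$, where $U$ is the hyperbolic plane; see~\eqref{eq:action}. Our method also yields~\cite[Theorem 1.2]{Sh}:

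\begin{theorem}\label{thm:main2}
Let $\gamma=(g,\tau)\in\dotinf$ be an involution, with $\Lambda(g,-)$ of rank $n$. Then $\Lts(\gamma,-)$ has rank $n$ and embeds in $\Lambda(-1)$, and $\Lts(\gamma,+)$ is hyperbolic of rank $26-n$. The nine classes have the invariants shown in Table~\ref{table}. The isomorphism classes of $\Lts(\gamma,+)$ and $\Lts(\gamma,-)$ together determine the class of $\gamma$.
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{lcr}
\gamma & \Lts(\gamma,+) & |\Lts(\gamma,-)_4|\\ \hline
(\vep_8,0) & U\oplus\varLambda_{16}(-1) & 240\\ \hline
(\vep_{12},0) & U\oplus\varSigma_{12}(-2) & 264\\ \hline
(\vep_{16},0) & U\oplus E_8(-2) & 4320\\
(\vep_{16},\tau_{120}) & \mathrm{I}_{1,9}(2) & 2016\\
(\vep_{16},\tau_{135}) & \mathrm{II}_{1,9}(2) & 2272\\ \hline
(\vep_{24},0) & U & 196560\\
(\vep_{24},t_4) & V_4 & 102352\\
(\vep_{24},t_6) & V_6 & 98256\\
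(\vep_{24},t_8) & V_8 & 98256
\end{array}
\]
\caption{The nine classes}\label{table}
\end{table}

The entries of the table are as follows.
\begin{itemize}
\item The vectors $\tau_{120},\tau_{135}\in\Lambda(\vep_{16},-)$ have norms $6$ and $4$, respectively, and $t_d\in\Lambda$ has norm $d$.
\item The last column counts the vectors of norm $-4$ in $\Lts(\gamma,-)$.
\item $\varLambda_{16}$ is the Barnes--Wall lattice, and $\varSigma_{12}=D_{12}^+$ is the odd unimodular lattice of rank $12$ and minimal norm $2$.
\item $\mathrm{I}_{1,9}$ and $\mathrm{II}_{1,9}$ are the odd and the even unimodular lattice of signature $(1,9)$.
\item $V_d$ has the Gram matrix $\left[\begin{smallmatrix}0&2\\2&-d\end{smallmatrix}\right]$.
\end{itemize}

Finally, we give a direct proof of~\cite[Theorem 1.3]{Sh}. A \emph{positive cone} $\PPP$ of a hyperbolic lattice $L$ is a component of the set of vectors of positive norm in $L\otimes\RR$, and $\OG(L,\PPP)$ is its stabilizer. For a locally finite family $\FFF$ of hyperplanes in $\PPP$, the \emph{$\FFF$-chambers} are the closures in $\PPP$ of the components of the complement of these hyperplanes. The \emph{walls} of a chamber are its faces of codimension one.

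\begin{theorem}\label{thm:main3}
For $L=\mathrm{I}_{1,9}$ (resp.\ $\mathrm{II}_{1,9}$), there are a subgroup $\varGamma\subset\OG(L,\PPP)$ of index $240$ (resp.\ $71145$) and a $\varGamma$-invariant locally finite family $\FFF$ of hyperplanes with the following properties. The group $\varGamma$ is transitive on the $\FFF$-chambers. The stabilizer of a chamber is transitive on its walls, and has a normal subgroup of finite index isomorphic to $\ZZ^8$.
\end{theorem}

\subsection{Relation to earlier work}
Shimada~\cite{Sh} reduces Theorem~\ref{thm:main1} to finding the orbits of the centralizer of $\vep_n$ on a finite cokernel. We keep this reduction. (See Marquand and Muller~\cite{MM} for more general finite subgroups of $\dotinf$.) We also use the same two theorems of Conway, on the involutions of $\dotz$ and on $\Lambda/2\Lambda$.

The difference lies in the cases $n=8,12,16$. In~\cite{Sh}, the cokernels are computed from explicit matrices. For $n=16$, generators of $\OG(\varLambda_{16})$ are found by the Plesken--Souvignier algorithm, they are extended to $\Lambda$ by means of discriminant forms, and their orbits are enumerated by machine. We read the cokernels off the Golay code, and we need neither $\OG(\varLambda_{16})$ nor the structure of any centralizer.

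Our tools are classical. The description of $\Lambda(\vep_n,-)$ by Construction~B is well known; see Lam and Shimakura~\cite[Section 4.5]{LS}. Our formula~\eqref{eq:image} is a version of the known formula for the dual of such a lattice~\cite[Section 1.2]{Shk}. Joining orbits of monomial isometries by a sextet isometry is Conway's method for proving transitivity on short vectors~\cite[Chapter 10]{CS}. The descent in Section~\ref{sec:walls} is adapted from Conway's treatment~\cite{Con} of $\Lts$, which Borcherds~\cite{Bor} extended to other lattices. The chamber with infinitely many walls that Shimada studies for $\mathrm{II}_{1,9}$ occurs already in his work with Brandhorst~\cite{BS}.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} lists the facts that we quote. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:proof1}, and Theorem~\ref{thm:main2} in Section~\ref{sec:proof2}. Section~\ref{sec:walls}, which is independent of these two sections, contains the proof of Theorem~\ref{thm:main3}. No step relies on a computer.

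\section{Preliminaries}\label{sec:prelim}

We write $x^2$ for $\intf{x,x}$ in a positive-definite lattice. The material of Sections~\ref{subsec:golay} and~\ref{subsec:conway} can be found in~\cite[Chapter 4, Section 11, and Chapters 10 and 11]{CS}.

\subsection{The Golay code and the Leech lattice}\label{subsec:golay}
Let $\CCC$ be the Golay code, viewed as a family of subsets of a set $\Omega$ of size $24$. It is self-dual, and its words have sizes $0,8,12,16,24$. Words of size $8$ are called \emph{octads}. A point lies in $253$ octads, and a pair of points in $77$. A set $T$ of size $4$ lies in five octads $B$, and the sets $B\setminus T$ together with $T$ partition $\Omega$. This partition is the \emph{sextet} of $T$.

A word $C$ of size $16$ can be identified with $\FF_2^4$ in such a way that the following hold.
\begin{itemize}
\item The words contained in $C$ are $\emptyset$, $C$ and the $30$ affine hyperplanes. In other words, they are the supports of the affine functions $C\to\FF_2$.
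\item Every element of $\GL(C)$ is induced by an element of $M_{24}=\mathrm{Aut}(\CCC)$ that preserves $C$.
\end{itemize}

Let $v_p$ ($p\in\Omega$) be the standard basis of $\ZZ^\Omega$, put $v_S:=\sum_{p\in S}v_p$, and put $\intf{x,y}:=\frac18\sum x_py_p$. The Leech lattice consists of the vectors
\begin{equation}\label{eq:leech}
m\,v_\Omega+2v_B+4y\qquad\Bigl(m\in\{0,1\},\ B\in\CCC,\ y\in\ZZ^\Omega,\ \sum y_p\equiv m\bmod 2\Bigr).
\end{equation}
Its $196560$ minimal vectors have norm $4$ and are of three types:
\begin{itemize}
\item[(a)] the vectors $\pm4v_p\pm4v_q$ with $p\ne q$;
\item[(b)] for each octad, $128$ vectors with entries $\pm2$ on it and $0$ elsewhere;
\item[(c)] $98304$ vectors all of whose entries are odd.
\end{itemize}

\subsection{Conway's results on $\dotz$}\label{subsec:conway}
The group $\dotz$ contains $M_{24}$. For each $C\in\CCC$, it also contains the map $\vep(C)$ that negates the coordinates in $C$. We write $\vep_n$ for $\vep(C)$ with $|C|=n$.

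\begin{theorem}[Conway {\cite[Chapter 10, Section 3]{CS}}]\label{thm:conway}\
\begin{enumerate}
\item For $T\subset\Omega$ of size $4$, the following map $\xi_T$ belongs to $\dotz$. It sends $v_p$ to $\frac12v_T-v_p$ if $p\in T$, and to $v_p-\frac12v_{T'}$ if $p$ lies in another part $T'$ of the sextet of $T$.
\item Each involution of $\dotz$ is conjugate to exactly one of $\vep_8,\vep_{12},\vep_{16},\vep_{24}$.
\item The group $\dotz$ has exactly four orbits on $\Lambda/2\Lambda$. They consist of the classes of the vectors of norm $0$, $4$, $6$, and $8$, respectively.
\end{enumerate}
\end{theorem}

\subsection{Quadratic spaces over $\FF_2$}\label{subsec:quad}
A vector $x$ of a quadratic space $(H,Q)$ over $\FF_2$ is \emph{singular} if $Q(x)=0$. The space is of \emph{plus type} if it is an orthogonal sum of hyperbolic planes. An example is $N/2N$ with $Q(x)=\intf{x,x}/2\bmod 2$, for any even unimodular lattice $N$. A space of plus type and dimension $2j$ has
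\[
\nu_j:=2^{j-1}(2^j-1)
\]
non-singular vectors. If $x\neq0$ is a singular vector in it, then $x^\perp/\FF_2x$ is of plus type and dimension $2j-2$.

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:proof1}

In Section~\ref{subsec:reduction}, we reduce the problem to counting orbits on a finite group, which we describe by codes. The orbits are determined in Sections~\ref{subsec:8}--\ref{subsec:24}.

\subsection{Reduction to a cokernel}\label{subsec:reduction}
Since $(g,\tau)^2=(g^2,\tau^g+\tau)$, the involutions of $\dotinf$ are the pairs $(g,\tau)$ in which $g$ is an involution and $\tau\in\Lambda(g,-)$. By Theorem~\ref{thm:conway}(2), we may assume that $g=\vep_n$. We put
\[
\pi_n(\lambda):=\lambda-\lambda^{\vep_n},\qquad H_n:=\Lambda(\vep_n,-)/\Image\pi_n .
\]
Conjugation by $(h,\sigma)$ preserves the linear part $\vep_n$ exactly when $h$ lies in the centralizer $\Cen(\dotz,\vep_n)$. In that case
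\[
(h,\sigma)^{-1}(\vep_n,\tau)(h,\sigma)=(\vep_n,\ \tau^h+\pi_n(\sigma)).
\]
Thus \emph{the classes of involutions over $[\vep_n]$ correspond bijectively to the orbits of $\Cen(\dotz,\vep_n)$ on $H_n$.}

For $C\in\CCC$, we put $\CCC_C:=\set{B\in\CCC}{B\subset C}\subset\FF_2^C$. By self-duality, a subset of $C$ is orthogonal to all words of $\CCC$ if and only if it belongs to $\CCC_C$. Taking orthogonal complements in $\FF_2^C$, we obtain
\begin{equation}\label{eq:dual}
\set{B\cap C}{B\in\CCC}=\CCC_C^\perp .
\end{equation}

\begin{lemma}\label{lem:codes}
Let $\vep_n=\vep(C)$ with $n<24$. Then, with $y$ ranging over $\ZZ^C$, we have
\begin{align}
\Lambda(\vep_n,-)&=\set{2v_B+4y}{B\in\CCC_C,\ \ \textstyle\sum y_p\text{ is even}},\label{eq:minus}\\
\Image\pi_n&=\set{2v_B+4y}{B\in\{\emptyset,C\},\ \ (y\bmod 2)\in\CCC_C^\perp}.\label{eq:image}
\end{align}
\end{lemma}

\begin{proof}
The vector~\eqref{eq:leech} vanishes on the non-empty set $\Omega\setminus C$ if and only if $m=0$, $B\subset C$ and $y\in\ZZ^C$. This gives~\eqref{eq:minus}. The map $\pi_n$ sends~\eqref{eq:leech} to
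\[
2m\,v_C+4\,(v_{B\cap C}+2\,y|_C).
\]
Here $m$, $B$ and $y|_C$ are arbitrary, because the parity condition in~\eqref{eq:leech} can be met by a coordinate outside $C$. Hence~\eqref{eq:image} follows from~\eqref{eq:dual}.
\end{proof}

\subsection{Involutions $\vep_8$ and $\vep_{12}$}\label{subsec:8}
If $B\in\CCC_C$, then $C\setminus B\in\CCC_C$, and non-empty words have size at least $8$. Hence $\CCC_C=\{\emptyset,C\}$ when $|C|$ is $8$ or $12$. The sets~\eqref{eq:minus} and~\eqref{eq:image} then coincide, so $H_8=H_{12}=0$. There is one class over each of $[\vep_8]$ and $[\vep_{12}]$.

\subsection{Involution $\vep_{16}$}\label{subsec:16}
We identify $C$ with $\FF_2^4$ as in Section~\ref{subsec:golay}, and denote its dual space by $C^*$. For $B\in\CCC_C$, let $\ell_B\in C^*$ be the linear part of the affine function with support $B$. Using~\eqref{eq:minus}, we define
\[
\varphi\colon\Lambda(\vep_{16},-)\to C^*\oplus C,\qquad
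2v_B+4y\ \mapsto\ \Bigl(\ell_B,\ \sum_{p\in C}y_p\,p\Bigr).
\]

\begin{lemma}\label{lem:phi}
The map $\varphi$ induces an isomorphism $H_{16}\cong C^*\oplus C$. If $\varphi(x)=(\ell,s)$, then $x^2/2\equiv\ell(s)\bmod 2$.
\end{lemma}

\begin{proof}
We have $2v_B+2v_{B'}=2v_{B+B'}+4v_{B\cap B'}$. The set $B\cap B'$ is empty or an affine subspace of dimension at least $2$, so its points sum to zero. Therefore $\varphi$ is additive. It is surjective, since $\varphi(2v_B+4v_0+4v_s)=(\ell_B,s)$.

Let $x=2v_B+4y$, and recall that $\sum y_p$ is even. Then $\varphi(x)=0$ if and only if $B\in\{\emptyset,C\}$ and $y\bmod 2$ is orthogonal to every affine function. So the kernel of $\varphi$ is~\eqref{eq:image}. Finally,
\[
\frac{x^2}{2}=\frac{|B|}{4}+\sum_{p\in B}y_p+\sum_{p\in C}y_p^2
\equiv\sum_{p\in B}y_p\equiv\sum_{p\in C}y_p\,\ell_B(p)\pmod 2.\qedhere
\]
\end{proof}

Thus $Q(\ell,s):=\ell(s)$ is a quadratic form of plus type on $H_{16}$, and it is invariant under $\Cen(\dotz,\vep_{16})$.

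\begin{proposition}\label{prop:orbits}
The group $\Cen(\dotz,\vep_{16})$ has three orbits on $H_{16}$: the zero vector, the $120$ non-singular vectors, and the $135$ non-zero singular vectors.
\end{proposition}

\begin{proof}
The centralizer contains permutations inducing all of $\GL(C)$, and they act on $C^*\oplus C$ in the natural way. Choosing a basis adapted to $(\ell,s)$, we see that $\GL(C)$ has the following four non-zero orbits, where $\ell\ne0$ and $s\ne0$:
\begin{gather*}
o_1=\{(0,s)\},\qquad o_2=\{(\ell,0)\},\\
o_3=\set{(\ell,s)}{\ell(s)=0},\qquad o_4=\set{(\ell,s)}{\ell(s)=1}.
\end{gather*}
As $Q$ is invariant, it remains to join $o_1$, $o_2$ and $o_3$.

Choose a set $T$ of size $4$ in the octad $\Omega\setminus C$. Then $C$ is a union of four parts of the sextet of $T$, so $\xi_T$ commutes with $\vep_{16}$. Let $B\subset C$ be the octad formed by two of these parts, and take points $p$ and $q$, one in each. Since $\CCC_B=\{\emptyset,B\}$, the equality~\eqref{eq:dual} for $B$ provides $B'\in\CCC$ with $B'\cap B=\{p,q\}$. The map $\vep(B')$ also commutes with $\vep_{16}$, and we have
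\[
4v_p+4v_q\ \xrightarrow{\ \xi_T\ }\ 4v_p+4v_q-2v_B\ \xrightarrow{\ \vep(B')\ }\ -2v_B .
\]
The images of these three vectors under $\varphi$ are $(0,p+q)\in o_1$, $(\ell_B,p+q)\in o_3$, and $(\ell_B,0)\in o_2$.
\end{proof}

So there are three classes over $[\vep_{16}]$. By Lemma~\ref{lem:phi}, any vector $\tau_{120}$ of norm $6$ represents the orbit of size $120$. An example is $2v_B-4v_p-4v_q$, with $B\subset C$ an octad, $p\in B$ and $q\in C\setminus B$. Since $\varphi$ does not vanish on vectors of type (a) or (b), any vector $\tau_{135}$ of norm $4$ represents the orbit of size $135$.

\subsection{Involution $\vep_{24}$}\label{subsec:24}
The element $\vep_{24}=-1$ is central, and $H_{24}=\Lambda/2\Lambda$. By Theorem~\ref{thm:conway}(3), there are four classes over it, given by $\tau=0,t_4,t_6,t_8$. This completes the proof of Theorem~\ref{thm:main1}.\qed

\section{Action of $\dotinf$ on $\Lts$}\label{sec:proof2}

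In Section~\ref{subsec:eigen}, we give uniform descriptions of $\Lts(\gamma,\pm)$. In Section~\ref{subsec:table}, we use them to fill in Table~\ref{table}.

\subsection{The two eigenlattices}\label{subsec:eigen}
We write elements of $\Lts$ as $(a,b,x)$ with $a,b\in\ZZ$ and $x\in\Lambda$, the norm being $2ab-x^2$. The action of $\dotinf$ is
\begin{equation}\label{eq:action}
(a,b,x)^{(g,\tau)}=\bigl(a+b\,\tau^2/2+\intf{\tau,x^g},\ \ b,\ \ x^g+b\,\tau\bigr).
\end{equation}

\begin{proposition}\label{prop:eigen}
For an involution $\gamma=(\vep_n,\tau)$, we have
\begin{align*}
\Lts(\gamma,-)&\cong\set{x\in\Lambda(\vep_n,-)}{\intf{x,\tau}\text{ is even}}(-1),\\
\Lts(\gamma,+)&\cong
\begin{cases}
U\oplus\Lambda(\vep_n,+)(-1)&\text{if }\tau=0,\\
V_{\tau^2}\oplus\Lambda(\vep_n,+)(-1)&\text{if }\tau\notin\Image\pi_n.
\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
Note that $\intf{\tau,x^{\vep_n}}=-\intf{\tau,x}$. Hence $\gamma$ negates $(a,b,x)$ if and only if $b=0$, $x\in\Lambda(\vep_n,-)$ and $2a=\intf{x,\tau}$. This is the first assertion.

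Next, $\gamma$ fixes $(a,b,x)$ if and only if $\pi_n(x)=b\tau$; the condition on the first coordinate follows from this one by pairing with $\tau$. The case $\tau=0$ is now clear. If $\tau\notin\Image\pi_n$, then $b$ must be even, because $2\tau=\pi_n(\tau)$. The condition then says that $x-(b/2)\tau\in\Lambda(\vep_n,+)$. So $\Lts(\gamma,+)$ is the orthogonal sum of $\Lambda(\vep_n,+)(-1)$ and the span of $(1,0,0)$ and $(0,2,\tau)$, which is $V_{\tau^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main2}}\label{subsec:table}
All the assertions are invariant under conjugation, so we may use the representatives found in Section~\ref{sec:proof1}. The statements on ranks, signatures and the embedding follow from Proposition~\ref{prop:eigen}.

\subsubsection*{The invariant lattices}
We have $\Lambda(\vep(C),+)=\Lambda(\vep(\Omega\setminus C),-)$. For $n=8,12$, the formula~\eqref{eq:minus} shows that $\Lambda(\vep_n,-)\cong D_n^+(2)$, where $D_n^+=D_n\cup(D_n+(\frac12,\dots,\frac12))$. These lattices are $E_8(2)$ and $\varSigma_{12}(2)$. For $n=16$, it is the standard construction of $\varLambda_{16}$ from the first-order Reed--Muller code~\cite[Chapter 4, Section 10]{CS}. Moreover, $V_d(1/2)\oplus E_8(-1)$ is unimodular of signature $(1,9)$; it is even for $d=4$ and odd for $d=6$. Proposition~\ref{prop:eigen} now gives the middle column of the table.

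\subsubsection*{The vectors of norm $-4$}
We must count the minimal vectors $x$ of $\Lambda$ that lie in $\Lambda(\vep_n,-)$ and have $\intf{x,\tau}$ even.

If $\tau=0$ and $n<24$, there are $4\binom n2$ of type (a), and $128$ for each octad in $C$. For $n=8,12,16$, the number of such octads is $1,0,30$, which gives $240$, $264$, $4320$. For $n=24$ we get $196560$.

If $\tau^2=8$, we take $\tau=8v_p$. Then $\intf{x,\tau}=x_p$ is odd exactly for type (c). The count is $196560-98304=98256$.

If $\tau^2=4$, we take $\tau=4v_p+4v_q$, so that $\intf{x,\tau}=(x_p+x_q)/2$. This is even for type (a). For type (b), it is odd exactly when the octad contains just one of $p,q$. There are $16$ such octads in $C$ for $n=16$, and $2(253-77)=352$ for $n=24$. For type (c), the two parities are interchanged by any $\vep(B)$ with $p\in B$ and $q\notin B$. The counts are therefore
\[
4320-16\cdot128=2272,\qquad 196560-352\cdot128-98304/2=102352 .
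\]

If $\tau^2=6$, we use the form $Q(x)=x^2/2\bmod 2$ on $H_n$. It is of plus type and dimension $2j$, where $j=4$ for $n=16$ and $j=12$ for $n=24$. Each minimal vector of $\Lambda(\vep_n,-)$ has a non-zero singular class, and so is orthogonal to $2\nu_{j-1}$ of the $\nu_j$ non-singular classes. The non-singular classes form one orbit, by Proposition~\ref{prop:orbits} and Theorem~\ref{thm:conway}(3). By double counting, the proportion of minimal vectors with $\intf{x,\tau}$ even is $2\nu_{j-1}/\nu_j=(2^{j-1}-1)/(2^j-1)$. The counts are
\[
4320\cdot\frac{7}{15}=2016,\qquad 196560\cdot\frac{2047}{4095}=98256 .
\]

\subsubsection*{Separation of the classes}
The rank of $\Lts(\gamma,+)$ determines $n$. For fixed $n$, its determinant singles out the row with $\tau=0$. In the other rows, $\Lts(\gamma,+)(1/2)$ is odd exactly when $\tau^2=6$. The only remaining pair, $(\vep_{24},t_4)$ and $(\vep_{24},t_8)$, is separated by the last column.\qed

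\section{Chambers for $\mathrm{I}_{1,9}$ and $\mathrm{II}_{1,9}$}\label{sec:walls}

We construct the family $\FFF$ and a chamber $D_0$ in Section~\ref{subsec:D0}, and compute the indices in Section~\ref{subsec:index}.

\subsection{Walls of the chamber $D_0$}\label{subsec:D0}
We put $k:=1$ for $L=\mathrm{I}_{1,9}$ and $k:=2$ for $L=\mathrm{II}_{1,9}$. We realize $L$ as the set of triples $(a,b,x)\in\ZZ\times\ZZ\times E_8$ with the norm $2ab-kb^2-x^2$, and denote its form by $\intf{\ ,\ }_L$. We may assume that $w:=(1,0,0)$ lies in the closure of $\PPP$.

Let $M:=E_8$ if $k=1$. If $k=2$, let $M\subset E_8$ be the preimage of a totally singular $4$-dimensional subspace of $E_8/2E_8$. In both cases $M$ is the set of $x\in E_8$ with $\intf{x,M}\subset k\ZZ$. Also $M(1/k)$ is even and unimodular, so $M\cong E_8(k)$. The covering radius of $E_8$ is $1$~\cite[Chapter 4, Section 8.1]{CS}, and hence that of $M$ is $\sqrt k$.

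Let $G$ be the stabilizer of $N:=M+kL$ in $\OG(L,\PPP)$. It preserves
\begin{align*}
R&:=\set{r\in L}{\intf{r,r}_L=-k,\ \intf{r,N}_L\subset k\ZZ}\\
&\phantom{:}=\set{(a,b,x)}{x\in M,\ 2ab-kb^2-x^2=-k},
\end{align*}
and hence the locally finite family $\FFF:=\set{r^\perp\cap\PPP}{r\in R}$. For $r\in R$, the reflection $z\mapsto z+(2/k)\intf{z,r}_L\,r$ moves each vector of $N$ by an element of $2L$, so it lies in $G$. These reflections generate a normal subgroup $W$ of $G$. The group generated by the reflections in a locally finite family of hyperplanes that it preserves acts simply transitively on the chambers~\cite{Vin}, and this applies to $W$.

Since $M$ has minimal norm $2k$, no element of $R$ has $b=0$. The elements with $b=1$ are the vectors $r(v):=(v^2/2,1,v)$ with $v\in M$. Let $K_0$ be the stabilizer of $M$ in $\OG(E_8)$. The formula~\eqref{eq:action} embeds $K_0\ltimes M$ in $G$, and $r(v)^{(g,\tau)}=r(v^g+\tau)$.

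\begin{proposition}\label{prop:D0}
There is an $\FFF$-chamber $D_0$ whose walls are cut out exactly by the hyperplanes $r(v)^\perp$, $v\in M$. Moreover $\Stab_G(D_0)=K_0\ltimes M$.
\end{proposition}

\begin{proof}
Let $r=(a,b,x)\in R$ with $b\ge2$, and choose $v\in M$ with $(x/b-v)^2\le k$. The reflection in $r(v)$ sends $r$ to $r-c\,r(v)\in R$, where
\[
c=-\frac2k\intf{r,r(v)}_L=b+\frac1b-\frac bk\Bigl(\frac xb-v\Bigr)^2 .
\]
This integer lies between $1/b$ and $b+1/b$. It differs from $b$, since the second coordinate of $r-c\,r(v)$ cannot vanish. Hence $0<c<b$. By induction on $b$, every element of $R$ with $b>0$ is a sum of vectors $r(v)$.

It follows that the convex set of all $z\in\PPP$ with $\intf{z,r(v)}_L>0$ for every $v\in M$ meets no member of $\FFF$. This set contains $(3,1,0)$. So its closure is a chamber $D_0$, and each wall of $D_0$ lies in some $r(v)^\perp$. The group $K_0\ltimes M$ preserves $D_0$, and $M$ permutes the $r(v)$ transitively. Hence all of them define walls.

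An element of $\Stab_G(D_0)$ thus permutes the $r(v)$. It fixes $w$, which is the only vector having product $1$ with all of them. After multiplication by an element of $M$, it also fixes $r(0)=(0,1,0)$, and then it belongs to $K_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}}\label{subsec:index}
By Proposition~\ref{prop:D0}, we have $G=W\rtimes(K_0\ltimes M)$. For any subgroup $K\subset K_0$, the group $\varGamma:=W\rtimes(K\ltimes M)$ has all the required properties, apart from the value of the index.

If $k=1$, then $G=\OG(L,\PPP)$ and $K_0=\OG(E_8)$. Taking for $K$ the stabilizer of a root of $E_8$, we obtain the index $240$.

If $k=2$, we take $\varGamma=G$. This is the stabilizer of the totally singular $4$-dimensional subspace $N/2L$ of $L/2L$. We claim that $\OG(L,\PPP)\to\OG(L/2L)$ is surjective. The orthogonal group of a non-degenerate quadratic space of dimension $10$ over $\FF_2$ is generated by the reflections in non-singular vectors~\cite[Chapter 11]{Tay}. So it suffices to lift each non-singular class to a vector of norm $-2$.

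For this purpose we use coordinates on $L\cong U\oplus E_8(-1)$ with the norm $2ab-x^2$. A non-singular class $(a,b,x)$ with $b$ odd contains $(x^2/2-1,1,x)$. The case of odd $a$ is symmetric. If $a$ and $b$ are even, then the class contains a root of $E_8$, because the $120$ pairs of roots represent the $\nu_4=120$ non-singular classes of $E_8/2E_8$. This proves the claim.

By Witt's extension theorem, the index of $G$ is now the number of totally singular $4$-dimensional subspaces of $L/2L$. The spaces of plus type of dimensions $10,8,6,4$ have $527,135,35,9$ non-zero singular vectors, respectively. Counting complete flags in the subspaces, we find that the index is
\[
\frac{527\cdot135\cdot35\cdot9}{15\cdot7\cdot3}=71145 .
\]
This completes the proof.\qed

\begin{remark}
Theorem~\ref{thm:main3} is an existence statement, as is~\cite[Theorem 1.3]{Sh}. Shimada obtains his groups from centralizers in $\OG(\Lts)$, and we do not claim that ours coincide with them.
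\end{remark}

\end{document}
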